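\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dmu}{\,\mathsf{d}\mu}
\newcommand{\dtv}{\textnormal{d}_{\textnormal{TV}}}
\newcommand{\Tnorm}{\|T\|_{L_\infty\to L_1}}
\newcommand{\TnormH}{\|T\|_{L_\infty(\cH)\to L_1(\cH)}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}

\title{A short proof that ensembling gives stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

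\begin{document}
\maketitle

\begin{abstract}
Averaging an algorithm over randomized copies of its input can make it less sensitive to perturbations of the data. Barber and Samworth bound the remaining sensitivity by the norm of a covariance operator, and carry this bound over to Hilbert space-valued algorithms using Grothendieck's inequality. We prove the real-valued bound in a single display, with no lemma; this condenses their argument and keeps its mechanism. The larger simplification is in the Hilbert space case, which we reduce to the real case by Gaussian rounding and Bessel's inequality. Neither Grothendieck's inequality nor any discretization is needed, and Grothendieck's constant improves to $\pi/2$, which is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

An analyst would like the conclusions drawn from a data set to survive small changes to it. This requirement, known as \emph{algorithmic stability}, also underlies guarantees on generalization \citep{bousquet2002}. It is hard to verify for a complicated algorithm, so it is useful to have procedures that enforce it whatever the algorithm may be.

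\citet{barber2026} analyze all procedures of this kind that work by averaging. Their main theorem bounds the instability of the averaged algorithm by a quantity that depends only on how the data are perturbed and how the averaging is done. In this note, we ask how little is needed to prove that theorem, for both real and vector outputs.

\subsection{Perturbations and ensembles}

The following example is a useful one to keep in mind.

\begin{example}[Deletion and subbagging]\label{ex:bag}
Let $z=(z_1,\dots,z_n)$, and let $z_{-i}$ be the result of removing $z_i$. Given an algorithm $\alg$ with outputs in $[0,1]$, let $\alg_{\textnormal{bag}}$ average its output over all ordered subsamples of size $k<n$, drawn without replacement. \citet{soloff2024a,soloff2024b} show that, with $p=k/n$,
\[
\frac1n\sum_{i=1}^n\big(\alg_{\textnormal{bag}}(z)-\alg_{\textnormal{bag}}(z_{-i})\big)^2\le\frac1{4(n-1)}\cdot\frac p{1-p}.
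\]
\end{example}

\noindent In the general theorem, deletion is replaced by any random perturbation, and subsampling by any Markov kernel.

\subsection{Related work}

Bagging goes back to \citet{breiman1996}. Guarantees on its stability that hold for every bounded base algorithm are due to \citet{soloff2024a} for real outputs, and to \citet{soloff2024b} for outputs in a Hilbert space.

The only earlier proof of the general theorem that we know is that of \citet{barber2026}. They first establish a bilinear identity for the ensembled versions of two functions (their Lemma~1). They then center the algorithm, apply the identity, and use H\"older's inequality (their Theorem~2). For Hilbert space-valued outputs they repeat both steps (Lemma~12 and Theorem~10). To return to the scalar operator norm, they invoke Grothendieck's inequality for matrices and pass to general functions by approximating on finite nets (Proposition~13).

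The tools that we use in place of this last step are classical. For positive semidefinite matrices, Grothendieck's inequality holds with constant $\pi/2$ \citep{grothendieck1953,rietz1974,nesterov1998}; this much easier statement is called the \emph{little} Grothendieck inequality \citep{pisier2012}. Our argument for it is the Gaussian argument of \citet{rietz1974}, which we adapt from its presentation by \citet{alon2006}, and its random signs are those of hyperplane rounding \citep{goemans1995}. The extremal kernel in Section~\ref{sec:example} is Grothendieck's. The factor $1/4$ in the main theorem also has a precedent: \citet{alon2006} note that it relates the cut norm and the $\ell_\infty\to\ell_1$ norm of a matrix whose rows and columns sum to zero.

\subsection{Our contributions}

After fixing notation in Section~\ref{sec:framework}, we prove the main theorem in Section~\ref{sec:guarantee}, under its original hypotheses and with its original constant. The original proof is already short, and here our gain is one of economy only. We dispense with the separate lemma and the auxiliary ensembled functions, but the centering and the exchange of integrals are those of \citet{barber2026}. We have not found a different mechanism. Section~\ref{sec:universality} indicates why there is little left to remove: taking the worst case over algorithms turns the bound into an identity.

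The substantial simplification is in Section~\ref{sec:hilbert}, where we prove the Hilbert space form of the theorem from scratch, with a smaller constant and without the one deep result used in the original. Section~\ref{sec:example} gives an ensemble for which this constant is optimal. Sections~\ref{sec:privacy} and~\ref{sec:discussion} contain brief comments on privacy and on the hypotheses. The proofs of the tightness results are in Appendix~\ref{sec:proofs}.

\section{Framework}\label{sec:framework}

We adopt the setting of \citet{barber2026}. Data sets are points of a measurable space $\cZ$, and all algorithms and functions are measurable. A perturbation is a distribution $P$ for a pair $(Z_0,Z_1)\in\cZ\times\cZ$, consisting of the data before and after the change. The \emph{stability parameter} of an algorithm $\alg$ is
\[
\beta_P^2(\alg)=\E_P\Big[\big(\alg(Z_0)-\alg(Z_1)\big)^2\Big].
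\]

An \emph{ensembling channel} is a Markov kernel on $\cZ$ with a density $Q(w\mid z)$ relative to a $\sigma$-finite measure $\mu$. As is implicit in the original, this density is jointly measurable in $(w,z)$. The ensembled algorithm is
\[
\alg_Q(z)=\int\alg(w)\,Q(w\mid z)\dmu(w).
\]
In Example~\ref{ex:bag}, $P$ is uniform on the $n$ pairs $(z,z_{-i})$, and the channel draws a random subsample of its input.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

For $(Z_0,Z_1)\sim P$, consider the random function
\[
D(z)=Q(z\mid Z_0)-Q(z\mid Z_1).
\]
The covariance kernel of \citet{barber2026}, its operator and the operator norm are
\begin{gather*}
K(z,z')=\E_P[D(z)D(z')],\qquad [Tf](z)=\int K(z,z')f(z')\dmu(z'),\\
\Tnorm=\sup_{|f|\le1}\int|Tf|\dmu .
\end{gather*}
(They write $K_{P,Q}$ and $T_{P,Q}$.) Being a difference of two probability densities, $D$ satisfies $\int D\dmu=0$ and $\int|D|\dmu\le2$. The second fact makes $D(z)D(z')$ integrable under $P\otimes\mu\otimes\mu$. Thus $K$ and $Tf$ are defined almost everywhere, and Fubini's theorem applies to $D(z)D(z')$ times any bounded function of $(z,z')$.

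\subsection{Stability guarantee}\label{sec:guarantee}

\begin{theorem}[\citealp{barber2026}, Theorem~2]\label{thm:main}
Every algorithm $\alg:\cZ\to[0,1]$ satisfies
\[
\beta_P^2(\alg_Q)\le\frac14\Tnorm.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f=2\alg-1$, so that $|f|\le1$. Since $\int D\dmu=0$, we have $2\big(\alg_Q(Z_0)-\alg_Q(Z_1)\big)=\int fD\dmu$. Squaring and applying Fubini's theorem,
\[
4\beta_P^2(\alg_Q)=\E_P\iint f(z)D(z)D(z')f(z')\dmu(z')\dmu(z)=\int f\cdot Tf\dmu\le\Tnorm.\qedhere
\]
\end{proof}

Every function bounded by $1$ has the form $2\alg-1$, so the theorem can also be read as
\begin{equation}\label{eq:scalar}
\E_P\bigg[\Big(\int fD\dmu\Big)^2\bigg]\le\Tnorm\qquad\text{whenever }|f|\le1.
\end{equation}

\subsection{Universality}\label{sec:universality}

\citet{barber2026} exhibit a particular channel for which their bound is attained. In fact it cannot be improved for any channel. This is implicit in their Lemma~1 and equation~(3), although they do not state it.

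\begin{theorem}\label{thm:exact}
For every perturbation $P$ and every channel $Q$,
\[
\sup_{\alg:\cZ\to[0,1]}\beta_P^2(\alg_Q)=\frac14\Tnorm.
\]
\end{theorem}

\noindent Their universality theorem then follows from their construction, with no need to compute its kernel.

\begin{corollary}[\citealp{barber2026}, Theorem~4]\label{cor:universal}
Each $\alg:\cZ\to[0,1]$ can be written as $[\alg^*]_Q$, with $\alg^*:\cZ\to[0,1]$ and $Q$ chosen so that $\beta_P^2(\alg)=\frac14\Tnorm$ for every $P$.
\end{corollary}

\subsection{Extension to Hilbert space-valued outputs}\label{sec:hilbert}

Now let $\alg$ take values in a bounded subset $\cW$ of a real separable Hilbert space $\cH$. The definitions of $\alg_Q$ and $Tf$ are unchanged, with integrals in the Bochner sense, and we set
\begin{gather*}
\beta_P^2(\alg)=\E_P\big[\|\alg(Z_0)-\alg(Z_1)\|^2\big],\qquad
\rad(\cW)=\inf_{w\in\cW}\sup_{w'\in\cW}\|w'-w\|,\\
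\TnormH=\sup\Big\{\int\|Tf\|\dmu\ :\ f:\cZ\to\cH,\ \sup_z\|f(z)\|\le1\Big\}.
\end{gather*}

\begin{theorem}\label{thm:hilbert}
Every algorithm $\alg:\cZ\to\cW$ satisfies $\beta_P^2(\alg_Q)\le\rad(\cW)^2\,\TnormH$. Moreover,
\[
\TnormH\le\frac\pi2\,\Tnorm.
\]
\end{theorem}

The first claim is Theorem~10 of \citet{barber2026}. The second is their Proposition~13, with $\pi/2<1.58$ in place of Grothendieck's constant, which exceeds $1.67$. The idea is to round a vector-valued function to a random real-valued one, to which Theorem~\ref{thm:main} applies.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Take $w\in\cW$ and $r>\sup_{w'\in\cW}\|w'-w\|$, and put $f=(\alg-w)/r$. Then $\|f\|\le1$ and $\alg_Q(Z_0)-\alg_Q(Z_1)=r\int fD\dmu$. By Fubini's theorem,
\[
\frac{\beta_P^2(\alg_Q)}{r^2}=\E_P\iint\langle f(z),f(z')\rangle D(z)D(z')\dmu(z')\dmu(z)=\int\langle f,Tf\rangle\dmu\le\TnormH.
\]
Taking the infimum over $w$ and $r$ gives the first claim.

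For the second, we show that every $f:\cZ\to\cH$ with $\|f\|\le1$ satisfies
\begin{equation}\label{eq:vector}
\E_P\bigg[\Big\|\int fD\dmu\Big\|^2\bigg]\le\frac\pi2\,\Tnorm.
\end{equation}
By projecting onto the first $d$ vectors of an orthonormal basis and using monotone convergence, we may assume that $\cH=\R^d$. Draw $G\sim\mathcal N(0,\mathbf I_d)$ independently of $(Z_0,Z_1)$, write $m=\E|G_1|=\sqrt{2/\pi}$, and define
\[
f_G(z)=\|f(z)\|\cdot\sign\langle G,f(z)\rangle\in[-1,1].
\]
Then $\E_G[f_G(z)\,G]=mf(z)$, because by symmetry the component of $G$ orthogonal to $f(z)$ contributes nothing. Multiplying by $D$ and integrating gives
\[
\E_G\Big[G\int f_GD\dmu\Big]=m\int fD\dmu.
\]
The variables $G_1,\dots,G_d$ are orthonormal in $L_2$, so Bessel's inequality yields
\[
m^2\Big\|\int fD\dmu\Big\|^2\le\E_G\bigg[\Big(\int f_GD\dmu\Big)^2\bigg].
\]
Averaging over $P$, and applying~\eqref{eq:scalar} to $f_G$ for each fixed $G$, proves~\eqref{eq:vector}.

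Finally, let $g=Tf/\|Tf\|$, with $g=0$ where $Tf=0$. By Fubini's theorem, Cauchy--Schwarz, and~\eqref{eq:vector} for both $f$ and $g$,
\[
\int\|Tf\|\dmu=\int\langle g,Tf\rangle\dmu=\E_P\Big\langle\int gD\dmu,\int fD\dmu\Big\rangle\le\frac\pi2\,\Tnorm.\qedhere
\]
\end{proof}

\section{An extremal example}\label{sec:example}

The inner product kernel on the sphere is the classical extremal case of the little Grothendieck inequality. It turns out to be, up to scale, the covariance kernel of a simple ensemble.

\begin{example}[Reflecting data on a sphere]\label{ex:sphere}
Let $\cZ$ be the unit sphere of $\R^d$, and let $\mu$ be the uniform distribution on it. Draw $Z_0\sim\mu$, set $Z_1=-Z_0$, and use the channel $Q(w\mid z)=1+\langle w,z\rangle$. Let $\alg(z)=z$, and take $\cW$ to be the closed unit ball, so that $\rad(\cW)=1$.
\end{example}

\begin{proposition}\label{prop:sphere}
In Example~\ref{ex:sphere}, with $a_d=\int|w_1|\dmu(w)$,
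\[
\frac{\beta_P^2(\alg_Q)}{\Tnorm}=\frac1{d\,a_d^2}\longrightarrow\frac\pi2\qquad\text{as }d\to\infty.
\]
Hence the constant $\pi/2$ in Theorem~\ref{thm:hilbert} cannot be reduced.
\end{proposition}

The example is also extremal in each fixed dimension. The proof of Theorem~\ref{thm:hilbert} uses only that $G$ is rotationally invariant with identity covariance. Taking $G$ uniform on the sphere of radius $\sqrt d$ gives $m=\sqrt d\,a_d$, and hence the constant $1/(d\,a_d^2)$ for $\cH=\R^d$. For matrices, this constant appears as a lower bound in \citet{briet2009} and as an upper bound in \citet{briet2010}.

\section{Connections with privacy}\label{sec:privacy}

For a fixed pair $(z_0,z_1)$, the largest value of $|\alg_Q(z_0)-\alg_Q(z_1)|$ over all $\alg:\cZ\to[0,1]$ is the total variation distance between $Q(\cdot\mid z_0)$ and $Q(\cdot\mid z_1)$. Theorem~\ref{thm:exact} therefore gives
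\[
\frac14\Tnorm=\sup_\alg\E_P\Big[\big(\alg_Q(Z_0)-\alg_Q(Z_1)\big)^2\Big]\le\E_P\Big[\dtv\big(Q(\cdot\mid Z_0),Q(\cdot\mid Z_1)\big)^2\Big],
\]
which is Proposition~8 of \citet{barber2026}. The whole loss in this privacy bound comes from moving the supremum inside the expectation, that is, from letting the algorithm depend on the realized perturbation.

\section{Discussion}\label{sec:discussion}

The real-valued theorem rests on one exchange of integrals, and its Hilbert space form needs only Bessel's inequality in addition. The hypothesis that $\mu$ is $\sigma$-finite is what permits the exchange, and it cannot be dropped. For instance, let $\mu$ be counting measure on $[0,1]$, let $Q(\cdot\mid z)$ be the point mass at $z$, and let $P$ be uniform on $[0,1]^2$. Then $K\equiv0$, while $\alg(z)=z$ has $\beta_P^2(\alg_Q)=1/6$.

In applications, the real work lies in estimating $\Tnorm$ for the channel at hand. By Theorem~\ref{thm:exact}, this is the same problem as bounding the instability of the worst base algorithm, so any improvement on the resulting guarantee must use some property of $\alg$ beyond its range.

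\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the universality results}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Call the supremum $s$. Theorem~\ref{thm:main} gives $4s\le\Tnorm$. Conversely, take $|f|\le1$ and let $g=\sign(Tf)$. Both functions have the form $2\alg-1$, so $\int fD\dmu$ and $\int gD\dmu$ each have second moment at most $4s$. By Fubini's theorem and Cauchy--Schwarz,
\[
\int|Tf|\dmu=\int g\cdot Tf\dmu=\E_P\Big[\int gD\dmu\cdot\int fD\dmu\Big]\le4s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
If $\alg$ is constant, take $\alg^*=\alg$ and a channel that ignores its input; both sides are then zero. Otherwise, choose $u,v\in\cZ$ with $\alg(u)\ne\alg(v)$, and let $\alg^*$ be the indicator of the set $\{z:\alg(z)=\alg(v)\}$. Let the channel send $z$ to $v$ with probability $\alg(z)$ and to $u$ otherwise, with base measure $\mu=\delta_u+\delta_v$. For any $\cB:\cZ\to[0,1]$,
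\[
\cB_Q=\cB(u)+\big(\cB(v)-\cB(u)\big)\,\alg.
\]
It follows that $[\alg^*]_Q=\alg$ and that $\sup_\cB\beta_P^2(\cB_Q)=\beta_P^2(\alg)$ for every $P$. Now apply Theorem~\ref{thm:exact}.
\end{proof}

\subsection{Proof for the extremal example}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Since $\int w\dmu(w)=0$ and $\int ww^\top\dmu(w)=\mathbf I_d/d$, we have $\alg_Q(z)=z/d$, and so $\beta_P^2(\alg_Q)=4/d^2$.

Next, $D(w)=2\langle w,Z_0\rangle$, so $K(w,w')=4\langle w,w'\rangle/d$. Thus $[Tf](w)=4\langle w,v_f\rangle/d$, where $v_f=\int f(w')\,w'\dmu(w')$, and therefore $\int|Tf|\dmu=4a_d\|v_f\|/d$. By rotational invariance,
\[
\sup_{|f|\le1}\|v_f\|=\sup_{\|u\|=1}\int|\langle u,w\rangle|\dmu(w)=a_d.
\]
Hence $\Tnorm=4a_d^2/d$, which gives the stated ratio.

For the limit, let $G\sim\mathcal N(0,\mathbf I_d)$. Its direction is uniform and independent of its length, so $\sqrt{2/\pi}=\E|G_1|=a_d\,\E\|G\|$. Also, $\|G\|/\sqrt d$ tends to $1$ in probability and has second moment $1$, so its mean tends to $1$. Consequently $d\,a_d^2\to2/\pi$.
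\end{proof}

\end{document}
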